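# NP-Completeness of the Jump Number on Two-Dimensional Posets

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Jump Number problem asks for a linear extension of a poset with as few incomparable consecutive pairs as possible. It is NP-hard in general and polynomial on several classical families, but its complexity on posets of dimension two has been open since the 1980s. We show that it is NP-complete there, even on graded planar lattices in which every element has at most two upper and two lower covers. The proof passes between orders and acyclic sets of arcs of the Hasse diagram, as Philip and Vågset do for Morse matchings. The same correspondence gives a $2^{O(k\log k)}n$-time algorithm for diagrams of treewidth $k$ and a $2^{O(\sqrt n)}$-time algorithm for planar lattices.

**Keywords:** Jump number, two-dimensional posets, planar lattices, acyclic matchings, NP-completeness, treewidth.

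## 1 Introduction

A schedule that obeys precedence constraints can be described in two ways. One can list the jobs in order, or one can say which jobs directly follow one of their prerequisites. The first description is a linear extension of a poset. The second is a set of arcs of its Hasse diagram, subject to a global acyclicity condition. Discrete Morse theory has a similar pair of descriptions, and Philip and Vågset [21] recently showed that the choice between them matters algorithmically. We use this idea in a treewidth algorithm, and we settle an old question about linear extensions.

Let $x_1,\dots,x_n$ be a linear extension of a poset $P$. A consecutive pair $(x_i,x_{i+1})$ is a *bump* if $x_i<x_{i+1}$ in $P$, and a *jump* otherwise. In scheduling terms, each jump costs a machine setup. The least possible number of jumps is the *jump number* $\operatorname{jump}(P)$.

> **Problem 1. Jump Number**
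>
> **Input:** A finite poset $P$ and an integer $J$.
>
> **Question:** Is $\operatorname{jump}(P)\le J$?

The problem is NP-hard [23, 2], even on chordal bipartite orders [20] and interval orders [19]. It is polynomial on N-free posets [24], cycle-free posets [7] and posets of bounded width [5]. It is also fixed-parameter tractable in $J$ [18]. Exact exponential algorithms are still being improved, recently by Kozma and Tan [16].

One basic class has resisted classification: the *two-dimensional* posets, which are the intersections of two linear orders. The question goes back to the 1980s; see [2, 27] and the later accounts in [3, 26]. Steiner and Stewart [27] solved the case of height two. Soto and Telha [26] gave a polynomial algorithm for the larger height-two class of two-directional orthogonal ray graphs. The closest hardness result is due to Ceroi [3], who expressed the problem through disjoint rectangles and proved a *weighted* version NP-complete by a reduction from planar independent set. To our knowledge, the unweighted problem has remained open.

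**Remark 2.** A *planar lattice* here has a crossing-free Hasse diagram with all arcs pointing upward. The *treewidth* of a poset is that of its undirected Hasse diagram, not of its comparability graph.

### 1.1 Contributions

**Hardness.** Our main result is that Jump Number is NP-complete on two-dimensional posets (Theorem 9). It holds for graded planar lattices with at most two upper and two lower covers per element. Neither number can be lowered: dimension one gives a chain, and at most one upper (or lower) cover per element gives a forest.

**Algorithmic.** We solve Jump Number in time $2^{O(k\log k)}n$ on all posets of treewidth $k$, and in time $2^{O(\sqrt n)}$ on planar lattices (Theorem 6). By our reduction, improving the second exponent to $o(\sqrt n)$ would give a subexponential algorithm for Vertex Cover.

**Conceptual.** In [21], a vertex order determines a matching, namely its backward arcs, and acyclicity then holds automatically. Here a *weak* order determines the bumps, namely its tied arcs. Our treewidth algorithm is a direct adaptation of their dynamic program on orders and masks. For hardness we show that, in a planar lattice, the only obstructions to finding the order are faces. Our reduction resembles theirs, in which one unit paid at a vertex gadget removes every obstruction through that gadget.

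## 2 Preliminaries

Graphs are finite and simple, and $n$ denotes the number of elements of the poset.

### 2.1 Graphs and complexity

**Treewidth and ETH.** We use nice tree decompositions as in [6]. They have leaf, introduce-vertex, introduce-edge, forget and join nodes. The root and leaf bags are empty, and every edge is introduced exactly once. The Exponential Time Hypothesis (ETH) implies that Vertex Cover on graphs with $m$ edges cannot be solved in time $2^{o(m)}$ [11]. Our NP-completeness result does not depend on ETH.

**Vertex covers.** We write $\operatorname{vc}(G)$ for the minimum size of a vertex cover of $G$. Subdividing an edge twice increases $\operatorname{vc}(G)$ by exactly one [22].

**Theorem 3 (Garey, Johnson and Stockmeyer [9]).** *Vertex Cover is NP-complete on planar graphs.*

**Bar layouts.** A *bar layout of size $N$* of a graph has integer coordinates in $\{1,\dots,N\}$ and consists of the following.

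- Each vertex $v$ is a horizontal segment $[x^-(v),x^+(v)]\times\{y(v)\}$, possibly a point. These segments are pairwise disjoint.
- Each edge $e$ is a vertical segment at abscissa $x(e)$ joining the segments of its ends. Its interior meets no other segment.

**Theorem 4 (Rosenstiehl and Tarjan [25]; Tamassia and Tollis [28]).** *Every planar graph has a bar layout of linear size, computable in polynomial time. If the graph is 2-connected and plane, with an edge $\sigma\tau$ on the outer face, then the layout can be chosen to respect the embedding, with $\sigma$ lowest and $\tau$ highest.*

### 2.2 Posets and planar lattices

**Diagrams and bumps.** The Hasse diagram $D(P)$ has an arc $(x,y)$ whenever $y$ covers $x$. The poset is *graded* if it has an integer rank function that increases by one along every arc. Every bump is an arc of $D(P)$. We work with the maximum number of bumps,
$$b(P)=n-1-\operatorname{jump}(P).$$

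**Theorem 5 (see [1, 12], and [28] for the faces).** *Let $P$ have a least and a greatest element, and let $D(P)$ be drawn upward without crossings. Then $P$ is a lattice of dimension at most two. The boundary of every bounded face consists of two internally disjoint directed paths with the same ends.*

We call these two paths the *sides* of the face. Two linear orders realizing a two-dimensional poset can be found in polynomial time [10], so it does not matter whether they are part of the input.

## 3 Algorithm

We first characterize the sets of arcs that can be bumps simultaneously. This yields the two algorithms below and is also the basis of the reduction in Section 4.

**Theorem 6.** *Given $D(P)$ of treewidth $k$, one can compute $\operatorname{jump}(P)$ in time $2^{O(k\log k)}n$. Given a planar lattice with an upward plane diagram, one can compute it in time $2^{O(\sqrt n)}$.*

### 3.1 Linkings and weak orders

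**Linkings.** A set $M$ of arcs is a *linking* if no two of its arcs share a tail and no two share a head. As $D(P)$ is acyclic, a linking is a union of vertex-disjoint directed paths. An *$M$-cycle* is a cycle of the undirected diagram, traversed so that every arc used against its direction belongs to $M$.

**Letting the order choose the arcs.** A *weak order* $\preceq$ is a linear order with ties allowed. Let $T(\preceq)$ be the set of arcs whose ends are tied. We call $\preceq$ *admissible* if $x\preceq y$ for every arc $(x,y)$ and $T(\preceq)$ is a linking.

The next lemma is the counterpart of the matching–order lemma of [21]. In height two, it recovers the connection with alternating-cycle-free matchings found by Chaty and Chein [4].

**Lemma 7 (Linkings and orders).** *For a set $M$ of arcs of $D(P)$, the following are equivalent.*

1. *Some linear extension has every arc of $M$ as a bump.*
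2. *$M=T(\preceq)$ for an admissible weak order $\preceq$.*
3. *$M$ is a linking and there is no $M$-cycle.*

*Proof.* (1)⇒(2). Cut the extension at every consecutive pair that is not in $M$, and take the resulting blocks, in order, as the classes of a weak order. Each block is a directed path in $M$. A Hasse diagram has no transitive arcs, so the tied arcs are exactly $M$, and they form a linking.

(2)⇒(3). The weak order never decreases along an $M$-cycle, so all vertices of such a cycle are tied. All its arcs then lie in $M$, which is impossible in a disjoint union of paths.

(3)⇒(1). Partition $P$ into the paths of $M$, allowing single elements. Contract each path, keeping the arcs outside $M$. Suppose the result has a loop or a simple directed cycle. Inside each path it visits, walk forward or backward from the point of entry to the point of exit. This gives an $M$-cycle, a contradiction. Hence the paths can be sorted topologically, and their concatenation is the required extension. ∎

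We call such sets $M$ *feasible*. Thus $b(P)$ is the maximum size of a feasible set.

### 3.2 Dynamic program on a tree decomposition

By Lemma 7, it suffices to maximize $|T(\preceq)|$ over admissible weak orders. A state at a bag $X$ consists of a weak order on $X$ and two masks $U^+,U^-\subseteq X$. The masks record which elements are already tails and heads of tied arcs.

When an arc is introduced, the weak order decides whether it is forbidden, tied or strictly increasing. At a join, two weak orders that agree on the bag can always be merged, so only the masks need checking. No reachability information is stored. A bag of size $k+1$ has at most $(k+1)^{k+1}4^{k+1}$ states. Appendix A.1 gives the recurrences and the running time.

### 3.3 Planar lattices: acyclicity is local

The following lemma is related to Ceroi's description by rectangles [3]. We prove it by a standard innermost-cycle argument.

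**Lemma 8 (Face criterion).** *In an upward plane diagram of a lattice, a linking $M$ is feasible if and only if it contains no side of a bounded face.*

*Proof.* If $M$ contains a side, then going up the other side and returning along this one gives an $M$-cycle.

Conversely, suppose there is an $M$-cycle, and choose one, $Z$, enclosing as few faces as possible. Suppose an arc lies inside $Z$. The least and greatest elements are the lowest and highest points of the drawing, so every vertex strictly inside $Z$ has an incoming and an outgoing arc. We can therefore extend the arc in both directions until it first meets $Z$.

This gives a directed path $R$ inside $Z$, whose ends are distinct because the diagram is acyclic. Follow $R$, and then follow $Z$ in its direction of traversal back to the start of $R$. The result is an $M$-cycle enclosing fewer faces, a contradiction.

Hence $Z$ bounds a face. It traverses one side of that face backward, so that side lies in $M$. ∎

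Feasibility in a planar lattice is therefore a conjunction of conditions at vertices and faces. Planar separators then give the second bound of Theorem 6; see Appendix A.2.

## 4 NP-completeness

Lemma 8 turns each side of a face into a demand that one of its arcs be given up. We build a lattice in which giving up a single bump can meet many such demands. This lets us encode Vertex Cover without weights.

**Theorem 9.** *Jump Number is NP-complete on graded planar lattices in which every element has at most two upper and at most two lower covers. In particular, it is NP-complete on two-dimensional posets.*

Membership in NP is clear. By Theorems 3 and 4, hardness follows from the next proposition.

**Proposition 10.** *Given a graph $G$ with a bar layout of size $N$, one can compute, in time polynomial in $N$, an integer $\beta$ and a lattice $P$ as in Theorem 9 such that $|P|=O(N^2)$ and*
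$$b(P)=\beta-|E(G)|-\operatorname{vc}(G).$$

For each edge $e=uv$ with $y(u)<y(v)$, replace $e$ by a path $u,a_e,b_e,v$. The resulting graph $G'$ has $\operatorname{vc}(G')=\operatorname{vc}(G)+|E(G)|$. We will prove that $b(P)=\beta-\operatorname{vc}(G')$.

### 4.1 Gadgets and obstructions

**The array.** We first construct a digraph $A$, whose vertices we call *nodes*. Put $w=4N+2$. There is a node $(i,c)$, in row $i$ and column $c$, whenever
$$0\le c\le w\quad\text{and}\quad c-w\le i\le 2w-c.$$
Every arc will go from some row $i-1$ to row $i$. We then say that it lies in *layer* $i$.

The array contains all *vertical* arcs $(i-1,c)\to(i,c)$ between existing nodes. For $1\le c\le w$, it also contains the arcs
$$(c-w-1,\,c-1)\to(c-w,\,c)\quad\text{and}\quad(2w-c,\,c)\to(2w-c+1,\,c-1).$$
These attach both ends of each column to the preceding column. They lie in the *outer layers*, those with $i\le0$ or $i>w$. The only source of $A$ is $(-w,0)$, and the only sink is $(2w,0)$.

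**Switches.** A *switch* occupies an interval $[p,q]$ of columns in one layer $i$, where $1\le i\le w$. It adds *diagonal* arcs of one of two kinds:

- a *left* switch adds $(i-1,c+1)\to(i,c)$ for $p\le c<q$;
- a *right* switch adds $(i-1,c)\to(i,c+1)$ for $p\le c<q$.

The arcs *of the switch* are these diagonals and the vertical arcs of layer $i$ in columns $p,\dots,q$. They form a zigzag that starts and ends with a vertical arc, in which consecutive arcs share a head or a tail.

A linking therefore contains at most $q-p+1$ arcs of the switch, with equality only if it contains all the vertical ones. Taking all the diagonals instead loses exactly one arc, however long the switch is.

**Placing the switches.** Each vertex $v$ of $G$ gets a left switch in layer $4y(v)$ on the columns $[4x^-(v),\,4x^+(v)+2]$. For an edge $e=uv$ with $y(u)<y(v)$, write
$$j=4x(e),\qquad s=4y(u),\qquad t=4y(v)\ge s+4,$$
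and add three more switches:

| Switch | Kind | Layer | Columns |
|---|---|---|---|
| $a_e$ | right | $s+1$ | $[j+1,j+2]$ |
| $b_e$ | right | $s+2$ | $[j,j+1]$ |
| $d_e$ | left | $s+3$ | $[j+1,j+2]$ |

This completes $A$. Every vertex of $G'$ now has a switch, and the switches $d_e$ are auxiliary. The layout guarantees two properties.

- **(S1)** Switches in the same layer occupy disjoint intervals.
- **(S2)** In layers $s+1,\dots,t-1$, the only switches meeting columns $j,j+1,j+2$ are $a_e,b_e,d_e$.

Indeed, a violation would mean that two vertex segments meet, that two edge segments overlap, or that a vertex segment meets the interior of an edge segment.

```
row s+4 = t    o   o   o
               | \ | \ |      switch v
row s+3        *   o   o
               |   | \ |      switch d_e
row s+2        *   *   o
               | / |   |      switch b_e
row s+1        o   *   o
               |   | / |      switch a_e
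row s          o   o   *
               | \ | \ |      switch u
row s-1        o   o   o

column         j  j+1 j+2
```

*Figure 1. The gadget of $e=uv$ when $t=s+4$. Arcs point upward, and stars mark the inner nodes of fuses. The switches of $u$ and $v$ may continue on both sides.*

**Fuses.** Each edge of $G'$ gets a vertical path in $A$, which we call its *fuse*, borrowing the word from [21]. Each fuse has a *bypass*: a directed path with the same ends and no other node in common with it.

| Edge of $G'$ | Fuse | Internal nodes of the bypass |
|---|---|---|
| $ua_e$ | $(s-1,j+2)$ to $(s+1,j+2)$ | $(s,j+1)$ |
| $a_eb_e$ | $(s,j+1)$ to $(s+3,j+1)$ | $(s+1,j+2),\ (s+2,j+2)$ |
| $b_ev$ | $(s+1,j)$ to $(t,j)$ | $(s+2,j+1),\dots,(t-1,j+1)$ |

The fuse of an edge uses a vertical arc from the switch of each of its two ends. By (S2), it uses no arc of any other switch, except that the fuse of $a_eb_e$ uses one arc of $d_e$.

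Call a node *inner* if it is an internal node of a fuse. By (S1) and (S2), the only arcs at inner nodes of a fuse, other than its own arcs, are:

- for $ua_e$, the arc $(s-1,j+3)\to(s,j+2)$, if present;
- for $a_eb_e$, the arc $(s+1,j)\to(s+2,j+1)$;
- for $b_ev$, the arc $(t-1,j)\to(t,j-1)$, if present.

We call this arc the *spur* of the fuse.

**Lemma 11.** *Inner nodes of different fuses are distinct and nonadjacent. Hence fuses are arc-disjoint.*

*Proof.* The three kinds of fuse lie in columns congruent to $2$, $1$ and $0$ modulo $4$, respectively. If two edges of $G$ have the same abscissa, their intervals $[s,t]$ have disjoint interiors. So inner nodes of different fuses are distinct.

For nonadjacency, we check that the ends of a fuse and the far end of its spur are not inner. Modulo $4$, inner nodes in column $2$ have row $0$, those in column $1$ have row $1$ or $2$, and column $3$ has none. This leaves only $(s+1,j)$ and $(t,j)$ to consider. The inner nodes in column $j$ that belong to $e$ have rows $s+2,\dots,t-1$. Those belonging to other edges have rows at most $s-1$ or at least $t+2$.

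Finally, every arc of a fuse is incident with one of its inner nodes, so fuses share no arc. ∎

**The lattice.** Replace every node of $A$ by a small poset with a least element, its *entry*, and a greatest element, its *exit*:

- an inner node becomes a three-element chain;
- every other node becomes a *diamond*, with two incomparable middle elements.

Each arc of $A$ now joins the exit of its tail to the entry of its head. The diamonds will prevent unwanted sides from lying in a linking.

For the node $(i,c)$, draw the entry, the middle elements and the exit at heights $3i$, $3i+1$ and $3i+2$. Use abscissa $c$, except for the middle elements of a diamond, which go at $c\pm\frac14$.

Every arc rises by exactly one, so this digraph is the Hasse diagram of a graded poset $P$. By (S1), no two arcs cross, and every element has at most two incoming and two outgoing arcs. There is a unique source and a unique sink. By Theorem 5, $P$ is a planar lattice of dimension at most two. It has $O(N^2)$ elements. Put
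$$\beta=2\,|V(A)|+(\text{number of vertical arcs of }A).$$

### 4.2 Correctness of the reduction

**Forward direction.** Let $C$ be a vertex cover of $G'$. Let $M$ consist of:

- both arcs of every three-element chain;
- in every diamond, the arc from the entry to the left middle element and the arc from the right middle element to the exit;
- all diagonals of the switches of vertices in $C$;
- all vertical arcs of $A$ outside those switches.

Then $M$ is a linking of size $\beta-|C|$. We show that it is feasible using Lemma 8.

Suppose $M$ contains a side $Q$ of a bounded face, and let $Q'$ be the other side. The path $Q$ starts at an element with two upper covers and ends at an element with two lower covers.

The left middle element of a diamond has one lower cover and no outgoing arc in $M$, so $Q$ cannot enter it. Symmetrically, $Q$ cannot leave a right middle element. Thus $Q$ uses no arc of a diamond, and it runs from an exit to an entry.

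Consequently, $Q$ and $Q'$ project to distinct, internally disjoint paths $q$ and $q'$ of $A$ with the same ends, and every internal node of $q$ is inner. The two paths have the same length, which is at least two because $A$ has no parallel arcs. By Lemma 11, the internal nodes of $q$ belong to a single fuse. So $q$ uses only arcs of that fuse and its spur.

Since $q$ starts at a node of out-degree two and ends at a node of in-degree two, only the following cases remain.

1. *The fuse of $ua_e$.* If $q$ avoids the spur, it is the whole fuse. Then $M$ contains vertical arcs of the switches of both $u$ and $a_e$, although one of them is in $C$. Otherwise
$$q=(s-1,j+3),\ (s,j+2),\ (s+1,j+2).$$
The internal node of $q'$ must then be $(s,j+1)$. But this node is two columns away from the start of $q$, and arcs change the column by at most one.

2. *The fuse of $a_eb_e$.* The node $(s+1,j+1)$ has out-degree one. So if $q$ avoids the spur, it starts at $(s,j+1)$. It then contains vertical arcs of the switches of both $a_e$ and $b_e$, although one of them is in $C$. Otherwise
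$$q=(s+1,j),\ (s+2,j+1),\ (s+3,j+1).$$
The internal node of $q'$ must then be $(s+2,j+2)$, again two columns away from the start.

3. *The fuse of $b_ev$.* Its inner nodes have in-degree one, and all but the last have out-degree one. Hence $q$ starts at $(s+1,j)$, visits every inner node, and ends at $(t,j)$ or $(t,j-1)$. In the first case it contains vertical arcs of the switches of both $b_e$ and $v$, although one of them is in $C$. In the second case, $q'$ passes through $(s+2,j+1)$ and $(t-1,j-1)$. Between these nodes it must visit column $j$, and it does so at an internal node of $q$.

Each case is contradictory. Therefore $M$ is feasible, and $b(P)\ge\beta-\operatorname{vc}(G')$.

**Backward direction.** Let $M$ be any feasible set. Partition the arcs of $D(P)$ into *groups*, with the following capacities.

| Group | Capacity |
|---|---|
| the arcs of one diamond or three-element chain | $2$ |
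| the arcs of one switch | its number of vertical arcs |
| one vertical arc in layers $1,\dots,w$ that is in no switch | $1$ |
| the arcs of one outer layer | its number of vertical arcs |

A linking respects every capacity. For an outer layer, this is because the number of vertical arcs equals the number of tails (if $i\le0$) or of heads (if $i>w$).

Call a group *deficient* if $M$ contains fewer of its arcs than its capacity. The capacities sum to $\beta$, so at most $\beta-|M|$ groups are deficient.

View a fuse as a path in $D(P)$ from the exit of its first node to the entry of its last. This path is not contained in $M$, since otherwise it would form an $M$-cycle with its bypass. Choose one of its arcs outside $M$. This arc lies in a three-element chain, or forms a group by itself, or is a vertical arc of a switch. In each case its group is deficient. So every fuse uses an arc of a deficient group.

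We now choose at most one vertex of $G'$ per deficient group. If the group is the switch of a vertex of $G'$, choose that vertex. Any other group used by a fuse is a three-element chain, a single vertical arc or a switch $d_e$, and is used by that fuse only. For such a group, choose either end of the corresponding edge of $G'$.

The chosen vertices cover every edge of $G'$. Hence $\operatorname{vc}(G')\le\beta-|M|$, which gives $b(P)\le\beta-\operatorname{vc}(G')$. This proves Proposition 10 and Theorem 9. ∎

### 4.3 Controlling the size

The size of $P$ depends only on the size of the layout. By assembling the layout row by row, we can start from an arbitrary graph and still obtain a lattice of quadratic size.

**Lemma 12.** *From a graph $G$ with $m$ edges and no isolated vertices, one can compute in polynomial time a graph $G^*$, a bar layout of $G^*$ of size $O(m)$, and the integer $\operatorname{vc}(G^*)-\operatorname{vc}(G)$.*

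The proof uses standard tools and is given in Appendix B. Applying Proposition 10 to $G^*$ gives a lattice with $O(m^2)$ elements, and hence the following.

**Corollary 13.** *A $2^{o(\sqrt n)}$-time algorithm for Jump Number on the lattices of Theorem 9 would solve Vertex Cover on $m$-edge graphs in time $2^{o(m)}$. No such algorithm exists unless ETH fails.*

## 5 Discussion

Table 1 places our results next to the earlier ones on dimension two.

| Setting | Complexity | Reference |
|---|---|---|
| Dimension two, height two | polynomial | [27] |
| Dimension two, weighted | NP-complete | [3] |
| **Dimension two** | **NP-complete** | Theorem 9 |
| Graded planar lattices, at most two upper and two lower covers | NP-complete | Theorem 9 |
| Planar lattices | $2^{O(\sqrt n)}$; not $2^{o(\sqrt n)}$ unless ETH fails | Theorem 6, Corollary 13 |
| All posets of treewidth $k$ | $2^{O(k\log k)}n$ | Theorem 6 |

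*Table 1. The complexity of Jump Number.*

**Why no weights are needed.** In a point-set representation of a two-dimensional poset, each auxiliary point can create new cover pairs, and each of these is a possible bump. Weights can make such pairs worthless, but in the unweighted problem they all count. By drawing a lattice diagram directly, we prescribe every cover and obtain dimension two from Theorem 5. The vertical arcs that hold the diagram together do contribute bumps, and the diamonds make that contribution a known constant.

**Conclusion.** Jump Number is NP-complete already in dimension two. We leave three questions.

- **Exact algorithms.** Does the $2^{O(\sqrt n)}$ bound extend from planar lattices to all two-dimensional posets?
- **Small faces.** Our fuses use long sides. Is the problem still hard on planar lattices whose bounded faces are all quadrilaterals?
- **Approximation.** Our reduction gives no constant-factor gap. Is there a polynomial-time approximation scheme in dimension two?

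## A Algorithm Details

### A.1 Bounded treewidth

Compute a tree decomposition of width at most $2k+1$ in time $2^{O(k)}n$ [14], and make it nice with $O(kn)$ nodes [15, 6]. For a node $z$, let $X_z$ be its bag. Let $D_z$ consist of the vertices and arcs introduced in its subtree.

**Invariant.** The entry $c_z[g,U^+,U^-]$ is the maximum number of tied arcs over all admissible weak orders of $D_z$ such that:

- the restriction to $X_z$ is $g$;
- the tails and heads of tied arcs within $X_z$ are exactly $U^+$ and $U^-$, respectively.

The entry is $-\infty$ if there is no such weak order. We verify the invariant by induction, writing $z'$ and $z''$ for the children of $z$.

**Leaf.** The only state is empty and has value $0$.

**Introduce-vertex $v$.** The vertex $v$ is isolated in $D_z$, so the value is $-\infty$ if $v\in U^+\cup U^-$. Otherwise it is $c_{z'}[g|_{X_{z'}},U^+,U^-]$. Indeed, $v$ can be inserted into any weak order of $D_{z'}$ extending $g|_{X_{z'}}$ so as to induce $g$, and inserting or deleting $v$ affects no arc.

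**Introduce-edge $(x,y)$.** The weak order $g$ determines the status of the new arc. If the arc is tied, it must be the only tied arc leaving $x$ and the only one entering $y$. Hence
$$c_z[g,U^+,U^-]=\begin{cases}c_{z'}[g,U^+,U^-]&\text{if }x\text{ strictly precedes }y,\\ 1+c_{z'}[g,U^+\setminus\{x\},U^-\setminus\{y\}]&\text{if }x,y\text{ are tied},\ x\in U^+,\ y\in U^-,\\ -\infty&\text{otherwise.}\end{cases}$$

**Forget.** Here $D_z=D_{z'}$, so we take the maximum over all child states that restrict to the given state.

**Join.** We take the maximum of
$$c_{z'}[g,U_1^+,U_1^-]+c_{z''}[g,U_2^+,U_2^-]$$
over all partitions $U^+=U_1^+\sqcup U_2^+$ and $U^-=U_1^-\sqcup U_2^-$. The two child graphs share no arc, so an admissible weak order of $D_z$ restricts to such a pair.

Conversely, represent weak orders of the two children by real-valued functions. Both induce $g$, so we can compose one with an increasing bijection of $\mathbb R$ to make them agree on $X_z$. The child graphs share only $X_z$, so the two functions combine into one. Every arc keeps its status, and the tied arcs form a linking because the masks are disjoint.

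**Running time.** By Lemma 7, the root entry is $b(P)$. Each node has $2^{O(k\log k)}$ states, and each entry takes $2^{O(k)}$ operations. The total is $2^{O(k\log k)}n$.

### A.2 Planar lattices

Form a graph $I$ whose vertices are the elements, arcs and bounded faces of the diagram. Join each arc to its two ends and to the bounded faces on whose boundary it lies. The graph $I$ is planar and has $O(n)$ vertices. Repeated use of the planar separator theorem [17] gives, in polynomial time, a nice tree decomposition of $I$ of width $O(\sqrt n)$.

A state stores the following for each vertex of $I$ in the bag:

- for an arc, whether it is selected;
- for an element, two counters in $\{0,1\}$, counting its selected incoming and outgoing arcs among the incidences processed so far;
- for a face, one flag per side, recording whether an unselected arc of that side has been seen.

Counters start at zero, flags start unset, and an arc is introduced in both variants. Introducing an edge of $I$ updates the relevant counter or flag. At a join, selections must agree, counters are added, and flags are combined by disjunction. A state is discarded if a counter exceeds one, or if a face is forgotten with an unset flag. A selected arc contributes one to the value when it is forgotten, and each state keeps its maximum value.

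Every incidence is processed exactly once, before either of its ends is forgotten. The surviving selections are therefore exactly the linkings that contain no side of a bounded face. By Lemma 8, the root value is $b(P)$. There are at most four choices per bag vertex, so the running time is $2^{O(\sqrt n)}$. This completes the proof of Theorem 6. ∎

## B Layout Details

We prove Lemma 12 using the crossover gadget of Garey, Johnson and Stockmeyer [9]; see also [8]. It is a fixed plane graph $X$ with four vertices $p,q,p',q'$ in this order on its outer face, and it has the following property. Let $aa'$ and $bb'$ be disjoint edges of any graph. Replacing them by a copy of $X$ and the edges $ap,\ p'a',\ bq,\ q'b'$ increases the vertex cover number by exactly $13$.

**Shifts.** A vertical edge can be shifted sideways by subdividing it twice. The first new vertex is a horizontal segment spanning the old and new abscissas. The second is a point above it, at the new abscissa.

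**A crossing tile.** In the outer face of $X$, add a vertex $\sigma$ adjacent to $p,q$, a vertex $\tau$ adjacent to $p',q'$, and an outer edge $\sigma\tau$. Add auxiliary edges if needed to make the plane graph 2-connected, and apply Theorem 4. Then erase the auxiliary edges, the edge $\sigma\tau$, and the segments of $\sigma$ and $\tau$.

Up to reflection, this leaves a layout of $X$ with two vertical stubs going down from $p,q$ and two going up from $q',p'$, each pair listed from left to right. Shift the two left stubs outward to a common abscissa, and do the same on the right. We obtain a tile of constant width $\Delta$ and constant height that exchanges two vertical wires at distance $\Delta$.

**Assembly.** Start $2m$ vertical wires at abscissas $\Delta,2\Delta,\dots,2m\Delta$. In the bottom row, represent each vertex $v$ of $G$ by a segment spanning its own block of $\deg(v)$ consecutive wires. Label these wires by the edges incident with $v$.

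Odd–even transposition sort [13] sorts the labels in $2m$ rounds. Each round exchanges disjoint pairs of adjacent wires with different labels. We realize it by one row of crossing tiles, and the other wires continue vertically.

Afterwards, the two wires of each label are adjacent. End the right wire at a new point vertex. End the left wire one unit higher at a new segment spanning both abscissas, and join the two new vertices by a vertical edge.

The result is a bar layout of size $O(m)$ of a graph $G^*$. This graph arises from $G$ by some number $\alpha$ of double subdivisions, followed by some number $\gamma$ of crossover insertions. The two edges at each crossover are disjoint, because their ends are the distinct shift vertices of that tile. Hence
$$\operatorname{vc}(G^*)=\operatorname{vc}(G)+\alpha+13\gamma,$$
and both $\alpha$ and $\gamma$ are known from the construction. ∎
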